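# Return to isotropy at all orders in passive scalar turbulence: the role of rigid rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turbulent statistics can be resolved into sectors of the rotation group, labelled by an angular momentum $j$. Small-scale isotropy is expected to follow from the growth of the scaling exponents with $j$. We prove nonperturbative lower bounds on this growth, at all orders, for the Kraichnan model of a passive scalar in two and three dimensions. For every roughness $0<\xi<2$, the exponent of the $N$th-order correlation function in sector $j$ is at least $cj-C\ln(2N)$. For $1<\xi<2$, which includes the Kolmogorov value $4/3$, the exponent of any real order $p$ in sector $j$ exceeds the isotropic one by at least $cj$, with $c$ independent of $p$. The proof factors an independent Brownian rotation out of the Lagrangian flow. As examples, we show that scalar cliffs lose their alignment with a mean gradient at small separations, and that a gap uniform in the order persists under continuous anisotropic forcing.

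## I. Introduction

The small-scale statistics of a turbulent scalar $T$ are usually studied through the increment $\delta T(\mathbf R)=T(x+\mathbf R)-T(x)$ and its absolute and signed moments,

$$
S_p(\mathbf R)=\langle|\delta T|^p\rangle,\qquad S_p^-(\mathbf R)=\langle \mathrm{sgn}(\delta T)\,|\delta T|^p\rangle . \tag{1}
$$

With anisotropic large scales these depend on the direction of $\mathbf R$. Let $\bar S_p(R)$ be the angular average of $S_p$, and let $\Pi_j$ project on angular momentum $j$. Without assuming pure power laws, define

$$
\zeta_p=\liminf_{R\to0}\frac{\ln \bar S_p(R)}{\ln R},\qquad
\zeta_p^{(j)}=\liminf_{R\to0}\frac{\ln\max_{|\mathbf R|=R}|\Pi_jS(\mathbf R)|}{\ln R}, \tag{2}
$$

where $S$ is either function in (1). Positivity alone gives only $\zeta_p^{(j)}\ge\zeta_p$.

Arad, L'vov and Procaccia [1] showed that the Navier–Stokes hierarchy of correlation functions decouples into such sectors. They proposed that each sector has its own exponents and that these do not decrease with $j$. Decoupling does not by itself compare one sector with another. Much of the analytic support for the proposal, reviewed in [2], comes from Kraichnan's model [3], in which the velocity is Gaussian, white in time, and has a structure function proportional to $R^\xi$.

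In dimension $d$ write $\lambda_j=j(j+d-2)$. The second-order zero modes of the model have exponents given exactly by [4]

$$
(\zeta+a_0)^2=a_0^2+\Big(1+\frac{\xi}{d-1}\Big)\lambda_j,\qquad a_0=\frac{d-2+\xi}{2}. \tag{3}
$$

There are similar second-order results for magnetic fields [5]. At higher orders one has expansions, such as [6]

$$
\zeta_N^{(j)}=N-\xi\,\frac{N(N+d)}{2(d+2)}+\xi\,\frac{(d+1)\lambda_j}{2(d+2)(d-1)}+O(\xi^2),\qquad j\le N, \tag{4}
$$

and the third-order calculation near $\xi=2$ in [7]. They give no control of large orders or large $j$ at fixed $\xi$. Rigorous work has constructed the model [8], found its regularity thresholds [9], and recently proved anomalous scaling in a related class of flows [10]. We know of no published nonperturbative bound on the growth of $\zeta_p^{(j)}$ with $j$ at general order.

High orders are especially delicate. They are governed by rare cliffs, which make the exponents saturate [11,12] and which tend to align with an imposed gradient. Simulations with a two-dimensional Navier–Stokes velocity find that anisotropic terms are subleading at the accessible orders [11]. The gap between sectors might still close as $p\to\infty$.

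In this paper we prove the following for the Kraichnan model in $d=2,3$, with anisotropy imposed by a mean gradient or by the initial state. For $0<\xi<2$ and $j\ge1$, the moments $\langle\delta T^N\rangle$ of integer order satisfy

$$
\zeta_N^{(j)}\ \ge\ cj-C\ln(2N). \tag{5}
$$

For $1<\xi<2$, every real $p>0$ and every $j\ge1$,

$$
\big(\zeta_p^{(j)}+a\big)^2\ \ge\ (\zeta_p+a)^2+\gamma\lambda_j , \tag{6}
$$

$$
\boxed{\ \zeta_p^{(j)}\ \ge\ \zeta_p+cj\ }. \tag{7}
$$

The positive constants $a,\gamma,c,C$ depend only on $d$ and $\xi$. Thus the square-root form of (3), and its linear growth in $j$, persist as lower bounds at every order. In particular the gap does not close.

The mechanism is simple. The velocity acting on a cloud of particles of size $\ell$ contains a rigid rotation with angular diffusivity of order $\ell^{\xi-2}$. This rotation can be made exactly independent of the deformation of the cloud. A rare event can select the deformation, but it can avoid the rotation only by making the cloud grow very fast, which is costly. We use three classical ideas: skew-product decompositions of diffusions [13], chaining for stochastic flows [14], and steering a flow along its Cameron–Martin space [15]. The new step is a factorization of a whole cloud, with estimates that survive the rough limit.

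In Sect. II we define the statistical objects and construct the rotation. In Sect. III we estimate how much rotation accumulates and derive (5) and (6). Sect. IV treats structure functions and cliffs and proves (7). Sect. V treats continuous forcing, and Sect. VI concludes. Three technical arguments are given in the appendices.

## II. Local observables and the rotation group: general theory

### A. Formal definitions

The velocity is the time derivative of a centered Gaussian field $W$ with $\langle W(t,x)\otimes W(s,y)\rangle=\min(t,s)\,\Gamma(x-y)$, where

$$
\Gamma(x)=\int E(k)\Big(I-\frac{k\otimes k}{k^2}\Big)e^{ik\cdot x}dk,\qquad
E(k)=\frac{(1+\eta^2k^2)^{-4}}{(1+k^2)^{(d+\xi)/2}} . \tag{8}
$$

For a cutoff $0<\eta\le1$, $W$ generates a flow $\Phi_t$ of volume-preserving diffeomorphisms, and $\Phi_t^{-1}$ has the law of $\Phi_t$ [16]. The scalar is $T=T_0\circ\Phi_t^{-1}$, observed at a time $t\le1$. In (5)–(7), $t=1$.

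The measurable field $T_0$ is independent of $W$, has statistically homogeneous increments, and satisfies

$$
\|T_0(x)-T_0(y)\|_q\le M_q(1+|x-y|)\quad\text{for all }q<\infty , \tag{9}
$$

where $\|X\|_q=\langle|X|^q\rangle^{1/q}$. Its anisotropy is arbitrary. A mean gradient is included, because the total field $G\cdot x+\theta$ obeys the unforced equation. One may take for $T_0$ the field $G\cdot x$, its evolution over any finite time, or any stationary state obeying (9).

A *local observable* of size $r\le1$ has two ingredients:

- signed measures $\psi=(\psi_1,\dots,\psi_N)$, each of zero mass and total variation at most 2, supported in $|x|<r$;
- a continuous real function $F$ on $\mathbb R^N$ of polynomial growth.

For $h\in SO(d)$, with $dh$ the normalized Haar measure, put

$$
S_F(h)=\Big\langle F\Big(\int T(hx)\,\psi(dx)\Big)\Big\rangle,\qquad \bar S_F=\int S_{|F|}(h)\,dh . \tag{10}
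$$

The functions (1) correspond to $\psi=\delta_{\mathbf R}-\delta_0$.

Sector $j$ is the eigenspace of the Laplacian $\Delta$ of $SO(d)$ with eigenvalue $-\lambda_j$. Its projector is convolution with $2j+1$ times the character for $d=3$, and with $2\cos j\phi$ for $d=2$, $j\ge1$. Hence

$$
\sup|\Pi_j\varphi|\le(2j+1)^2\int|\varphi|\,dh . \tag{11}
$$

The zero-diffusivity statistics are obtained by smoothing $\psi$, letting $\eta\to0$, and then removing the smoothing (Appendix C). We prove all estimates for $0<\eta\le r$, uniformly in $\eta$ and in the smoothing, so they hold in this limit. Constants $c,C$ depend only on $d$ and $\xi$. Primed constants, and those implied by $O(\cdot)$, may also depend on $T_0$, on the order or $F$, and on $j$.

We remove sweeping as in [17], by setting $Y_s(x)=\Phi_s(x)-\Phi_s(0)$. For any continuous adapted path $z_s$, Lévy's characterization shows that $W(ds,z_s+x)-W(ds,z_s)$ is a Brownian field with covariance

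$$
\Sigma(x,y)=\Gamma(x-y)-\Gamma(x)-\Gamma(y)+\Gamma(0). \tag{12}
$$

So $Y$ is a flow with independent stationary increments, and the flow seen from any other particle has the same law. Moreover $\Sigma(hx,hy)=h\Sigma(x,y)h^T$. This isotropy and the homogeneity of $T_0$ give

$$
S_F(h)=\Big\langle F\Big(\int T_0(hY_t(x))\,\psi(dx)\Big)\Big\rangle . \tag{13}
$$

Each $Y_s(x)$ is a martingale, and (8) gives $\mathrm{tr}\,\Sigma(x,x)\le C\min(1,|x|^\xi)$. By (9), all moments of the argument of $F$ in (13) are therefore bounded uniformly in $h,r,t,\eta$. The exponential martingale inequality gives, for $|x|\le2\ell$ and $0<w\le\ell$,

$$
P\Big(\sup_{s\le\delta}|Y_s(x)-x|\ge w\Big)\le 2d\,\exp\Big(-\frac{cw^2}{\ell^\xi\delta}\Big). \tag{14}
$$

### B. Construction of an independent rotation

A smooth, compactly supported, divergence-free field $v$ has Cameron–Martin norm

$$
\|v\|_H^2=(2\pi)^{-2d}\int\frac{|\hat v(k)|^2}{E(k)}\,dk .
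$$

The Cauchy–Schwarz inequality in Fourier space gives, for any points $x_i$ and vectors $f_i$,

$$
\Big(\sum_if_i\cdot v(x_i)\Big)^2\le\|v\|_H^2\sum_{i,l}f_i\cdot\Gamma(x_i-x_l)f_l . \tag{15}
$$

Rescaling $k$ gives, for $\eta\le\ell\le1$,

$$
\|v(\cdot/\ell)\|_H^2\le \ell^{-\xi}\,(2\pi)^{-2d}\int|\hat v(k)|^2(1+k^2)^{(d+\xi)/2+4}dk . \tag{16}
$$

Let $J_\alpha$ be the standard generators of rotations (one for $d=2$, three for $d=3$), so that $\sum_\alpha J_\alpha^2=-(d-1)I$. Fix a smooth function $\omega$ equal to 1 on $[0,1]$ and to 0 beyond 2. The fields

$$
v_\alpha^\ell(x)=\omega(|x|/\ell)\,J_\alpha x
$$

are divergence-free, vanish at the origin, and are rigid rotations in $|x|\le\ell$. By (16), $\|v_\alpha^\ell\|_H^2\le C\ell^{2-\xi}$. Apply (15) with the origin added to the points and with $\sum f_i=0$. It shows that, for a small $c_0(d,\xi)>0$,

$$
\Sigma_\ell(x,y)=\Sigma(x,y)-c_0\ell^{\xi-2}\sum_\alpha v_\alpha^\ell(x)\otimes v_\alpha^\ell(y) \tag{17}
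$$

is still a covariance.

Put $L=t^{1/(2-\xi)}$. Enlarging $r$ by less than a factor 2, we assume

$$
\rho\equiv r/L=2^{-n},\quad n\ge1,\qquad r_k=2^kr .
$$

Let $D$ be a compact subset of the ball $|x|\le r$ containing the supports of the $\psi_i$. Set $\tau_0=0$, and let $\tau_k$ be the first time at which $\max_{x\in D}|Y_s(x)|$ reaches $r_k$. Define the *rotation clock*

$$
A=\int_0^t\sigma_s^2\,ds,\qquad
\sigma_s^2=\begin{cases}c_0\,r_{k+1}^{\xi-2},&\tau_k\le s<\tau_{k+1},\ k<n,\\ 0,&s\ge\tau_n .\end{cases} \tag{18}
$$

These definitions involve only distances from the origin, so a time-dependent rotation of the cloud leaves them unchanged.

**Result 1.** *On $D$, the process $Y_s$ has the law of a product $g_s\Psi_s$ with $g_s\in SO(d)$. The clock $A$ is determined by $\Psi$. Given $\Psi$, the rotation $g_t$ is distributed as Brownian motion on $SO(d)$, with generator $\Delta/2$, at time $A$.*

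To derive this, take independent Brownian fields $V_k$ with covariances $\Sigma_{r_{k+1}}$ for $k<n$, and $V_n$ with covariance $\Sigma$. Construct $\Psi$ successively from

$$
d\Psi_s(x)=V_k(ds,\Psi_s(x))+\tfrac{d-1}{2}\sigma_s^2\,\Psi_s(x)\,ds,\qquad \Psi_0(x)=x .
$$

Here $\tau_k$ and $\sigma_s$ are computed from $\Psi$. The field $V_k$ acts between $\tau_k$ and $\tau_{k+1}$, and $V_n$ acts after $\tau_n$. With Brownian motions $B^\alpha$ independent of all the $V_k$, solve the Itô equation

$$
dg_s=g_s\Big(\sigma_s\sum_\alpha J_\alpha\,dB^\alpha_s-\tfrac{d-1}{2}\sigma_s^2\,ds\Big),\qquad g_0=I .
$$

Given $\Psi$, this is the diffusion on $SO(d)$ with generator $\sigma_s^2\Delta/2$.

The two drifts cancel in $X_s=g_s\Psi_s$, so each $X_s(x)$ is a local martingale. For $x,y\in D$ and $\tau_k\le s<\tau_{k+1}$, the points $x'=\Psi_s(x)$ and $y'=\Psi_s(y)$ lie in the ball of radius $r_{k+1}$, where the subtracted fields are rigid. The covariation rate of $X(x)$ and $X(y)$ is therefore

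$$
g\Big[\Sigma_{r_{k+1}}(x',y')+\sigma_s^2\sum_\alpha J_\alpha x'\otimes J_\alpha y'\Big]g^T
=g\,\Sigma(x',y')\,g^T=\Sigma(X(x),X(y)).
$$

The same holds after $\tau_n$. Every finite family $X(x_i)$, $x_i\in D$, thus solves the martingale problem of $Y(x_i)$, which has a unique solution for $\eta>0$. Both processes are continuous in $(s,x)$, so their laws on $D$ agree. This proves Result 1.

Now take $T_0$ independent of $(g,\Psi)$ and set

$$
\varphi(h)=F\Big(\int T_0(h\Psi_t(x))\,\psi(dx)\Big),\qquad w=\int|\varphi(h)|\,dh .
$$

By (13), $S_F(h)=\langle\varphi(hg_t)\rangle=\langle e^{A\Delta/2}\varphi\rangle(h)$. Using (11) and the invariance of Haar measure, we obtain

$$
\sup|\Pi_jS_F|\le(2j+1)^2\big\langle w\,e^{-\lambda_jA/2}\big\rangle,\qquad \langle w\rangle=\bar S_F . \tag{19}
$$

The same nonnegative weight $w$ appears in the isotropic average and in the anisotropic bound. This allows us to compare sectors without computing either exponent.

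## III. The rotation clock and its consequences

### A. The clock is rarely slow

Let $u_k=r_{k+1}^{\xi-2}(\tau_{k+1}-\tau_k)$, with $u_k=\infty$ if $\tau_{k+1}=\infty$. Conditionally on the flow up to $\tau_k$,

$$
P(u_k\le u)\le Q\,e^{-c/u} \tag{20}
$$

in each of two cases:

- **$D$ has $N$ points and $0<\xi<2$.** Then $Q=2dN$ by (14), since some particle must move a distance $r_k$.
- **$D$ is the whole ball and $1<\xi<2$.** Then $Q=C$, by Appendix A and the strong Markov property.

We claim that

$$
\sum_{k<n}\min(u_k,1)\le C_1A . \tag{21}
$$

If $\tau_n\le t$, this follows from $A=c_0\sum_{k<n}u_k$. Otherwise $\tau_l\le t<\tau_{l+1}$ for some $l<n$. The terms with $k<l$ sum to at most $A/c_0$, and the others to at most $n-l$. Since $\sigma_s^2\ge c_0r_{l+1}^{\xi-2}$ throughout $[0,t]$,

$$
A\ge c_0(L/r_{l+1})^{2-\xi}=c_0\,2^{(2-\xi)(n-l-1)}\ge c\,(n-l),
$$

which proves (21).

For $\lambda\ge1$, distinguish the cases $u_k\le\lambda^{-1/2}$ and $u_k>\lambda^{-1/2}$. By (20), the conditional mean of $\exp[-\lambda\min(u_k,1)/(2C_1)]$ is at most

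$$
Qe^{-c\sqrt\lambda}+e^{-\sqrt\lambda/(2C_1)}\le(1+Q)\,2^{-b\sqrt\lambda},
$$

with $b=b(d,\xi)>0$. Conditioning successively on the $n$ stages gives

$$
\big\langle e^{-\lambda A/2}\big\rangle\le\rho^{\,b\sqrt\lambda-a},\qquad a=\log_2(1+Q),\quad\lambda\ge1 . \tag{22}
$$

### B. Correlation functions of integer order

**Result 2.** *Let $0<\xi<2$ and $F(y)=y_1\cdots y_N$. For every $j\ge1$,*

$$
\sup|\Pi_jS_F|=O\big(\rho^{\,cj-C\ln(2N)}\big). \tag{23}
$$

Because each $\psi_i$ has zero mass, $S_F(h)$ is the integral against $\prod_i\psi_i(dx_i)$ of

$$
\Big\langle\prod_{i=1}^N[T(hx_i)-T(0)]\Big\rangle .
$$

For $\eta>0$, apply (19) to this function with $D=\{x_1,\dots,x_N\}$. The norm $\|w\|_2$ is bounded uniformly. By the Cauchy–Schwarz inequality and (22),

$$
\big\langle we^{-\lambda_jA/2}\big\rangle\le\|w\|_2\,\rho^{\,[b\sqrt{2\lambda_j}-\log_2(1+2dN)]/2}.
$$

Integrating over the $x_i$ and using $\lambda_j\ge j^2$ proves (23). It covers both fused and unfused correlation functions, and it contains (5).

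### C. Arbitrary observables and their exponents

From here on $1<\xi<2$ and $D$ is the whole ball, so $a$ depends only on $d$ and $\xi$. Put $\gamma=b^2/2$ and

$$
Z_j(z)=\sqrt{(z+a)^2+\gamma\lambda_j}-a .
$$

**Result 3.** *Suppose $|F|\le1$ and $\bar S_F\le\rho^z$ with $z\ge0$. For every $j\ge1$,*

$$
\sup|\Pi_jS_F|\le(2j+1)^2\,\rho^{\,Z_j(z)} . \tag{24}
$$

The bound does not depend on $N$, on $T_0$, or on the form of $F$.

To derive it, note that $0\le w\le1$. For any $q\ge1$, Hölder's inequality and (22) give

$$
\big\langle we^{-\lambda_jA/2}\big\rangle\le\langle w\rangle^{1-1/q}\big\langle e^{-q\lambda_jA/2}\big\rangle^{1/q}\le\rho^{\,\mathcal E-a},
$$

where

$$
\mathcal E=y\,(1-q^{-1})+\beta\,q^{-1/2},\qquad y=z+a,\qquad\beta=b\sqrt{\lambda_j}.
$$

If $\beta\le2y$, choose $q^{-1/2}=\beta/(2y)$, which gives $\mathcal E=y+\beta^2/(4y)$. If $\beta>2y$, choose $q=1$, which gives $\mathcal E=\beta$. In both cases $\mathcal E^2\ge y^2+\beta^2/2$. Together with (19), this proves (24).

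For unbounded $F$, fix $0<\epsilon\le1$ and write $F=F_1+F_2$, where $F_1$ is $F$ truncated at $\pm\rho^{-\epsilon}$. All moments are bounded, so $\sup|S_{F_2}|=O(\rho^m)$ for every $m$. Define $z$ by $\bar S_F=\rho^z$; then $z+\epsilon\ge0$ for small $\rho$. Applying (24) to $\rho^\epsilon F_1$ gives

$$
\sup|\Pi_jS_F|\le(2j+1)^2\rho^{\,Z_j(z+\epsilon)-\epsilon}+O(\rho^m). \tag{25}
$$

For the structure functions take $t=1$ and $R<\rho\le2R$. Then $z+\epsilon\ge\zeta_p$ for all small $R$. Since $Z_j$ is increasing and $\epsilon,m$ are arbitrary, $\zeta_p^{(j)}\ge Z_j(\zeta_p)$. This is (6).

We shall also need a relative form of the estimate. For $0\le z\le K+1$,

$$
Z_j(z)-z\ \ge\ \frac{\gamma\lambda_j}{2(z+a)+\sqrt{\gamma\lambda_j}}\ \ge\ c_K\,j,\qquad c_K=\frac{\gamma}{2(K+1+a)+\sqrt\gamma}.
$$

Take $\epsilon=1$ in (25). Whenever $\bar S_F\ge\rho^K$ and $\rho$ is small, we find

$$
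\sup|\Pi_jS_F|=O(\rho^{c_Kj})\,\bar S_F,\qquad
\sup|S_F-\Pi_0S_F|=O(\rho^{c_K})\,\bar S_F . \tag{26}
$$

For the second estimate we summed the bound for $F_1$ over $j\ge1$, and bounded $S_{F_2}$ directly. If $|F|\le1$, no truncation is needed and the implied constants do not depend on $F$.

## IV. Example: structure functions and cliffs in a mean gradient

Let $1<\xi<2$ and $t=1$. We take any $T_0$ obeying (9) that is not almost surely constant. The main example is a scalar with a mean gradient.

**Result 4.** *There is $c=c(d,\xi)>0$ such that, for every $p>0$ and $j\ge1$, uniformly in direction as $R\to0$,*

$$
|\Pi_jS_p|+|\Pi_jS_p^-|=O(R^{cj})\,\bar S_p(R), \tag{27}
$$

$$
S_p(\mathbf R)=\bar S_p(R)\,[1+O(R^c)],\qquad S_p^-(\mathbf R)=O(R^c)\,\bar S_p(R). \tag{28}
$$

*Moreover, there is $\theta_0>0$, depending on $T_0$, such that for $0<\theta\le\theta_0$*

$$
\frac{P(\delta T(\mathbf R)\ge\theta)}{P(\delta T(\mathbf R)\le-\theta)}=1+O(R^c). \tag{29}
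$$

The derivation needs one more fact: jumps of order one are at most polynomially rare. Appendix B shows that, for small $R$,

$$
\int P\big(|\delta T(h\mathbf R)|\ge\theta_0\big)\,dh\ \ge\ c'R^{K_0},\qquad K_0=K_0(d,\xi). \tag{30}
$$

For every $p$ it follows that $\bar S_p\ge c'\theta_0^pR^{K_0}\ge\rho^{K_0+1}$ once $R$ is small. We may therefore use (26) with $K=K_0+1$, a value independent of $p$. This gives (27), and hence (7).

By homogeneity, $\delta T(-\mathbf R)$ has the law of $-\delta T(\mathbf R)$. So $\Pi_0S_p^-=0$, and (28) also follows from (26).

By the same symmetry, the angular average of $P(\delta T\ge\theta)$ is at least $c'R^{K_0}/2$. Apply (26) to continuous functions $0\le F\le1$ that decrease to the indicator of $[\theta,\infty)$. In the limit, $P(\delta T(\mathbf R)\ge\theta)$ equals its angular average times $1+O(R^c)$. Comparing $\mathbf R$ with $-\mathbf R$ proves (29).

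Equation (30) gives $\zeta_p\le K_0$. Hölder's inequality and the bounded higher moments show that $\zeta_p$ is nondecreasing. It therefore has a finite limit $\zeta_\infty$, the saturation predicted in [11,12]. By (7),

$$
\liminf_{p\to\infty}\zeta_p^{(j)}\ \ge\ \zeta_\infty+cj . \tag{31}
$$

No anisotropic sector saturates at the isotropic value. In particular, odd and even moments cannot share a limiting exponent.

This is compatible with the growth of hyperskewnesses such as $\langle\delta T^5\rangle/\langle\delta T^2\rangle^{5/2}$ at small scales [11]. Those ratios compare different orders, while (28) compares moments of equal order.

## V. Example: a stationary state with anisotropic forcing

We now add a source that is Gaussian, centered, white in time and independent of the velocity. Its spatial covariance $\chi(x-y)$ is any $C^2$ covariance, isotropic or not. Consider a nonconstant stationary state at zero diffusivity, with homogeneous increments obeying (9).

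**Result 5.** *For $1<\xi<2$, all $p\ge1$ and all $j\ge1$,*

$$
\zeta_p^{(j)}\ \ge\ \zeta_p+\min\Big\{cj,\ \frac{2-\xi}{4}\Big\},\qquad c=c(d,\xi)>0 . \tag{32}
$$

The cap arises because the source injects anisotropy directly at every scale.

Write $T=T^{(1)}+T^{(2)}$. Here $T^{(1)}$ is the free evolution of the stationary field over the last time interval of length $t$, and $T^{(2)}$ is the scalar injected during that interval.

First take $t=1$. Reversing the sign of the source in that interval changes only the sign of $T^{(2)}$. Hence (30) holds for $T$ with half the constant. Also, the mean of $T$ given $T_0$ is a Gaussian smoothing $U$ of $T_0$, and $\nabla U(0)$ is not almost surely zero (Appendix B). Jensen's inequality and Taylor's formula then give $\bar S_1\ge c'R$. Thus, for $p\ge1$ and small $R$,

$$
\bar S_p\ge c'R^{K_0},\qquad \bar S_p^{1/p}\ge c'R . \tag{33}
$$

Next take a general $t=L^{2-\xi}$ with $L\ge R$. Given the velocity, $\int T^{(2)}d\psi$ is a centered Gaussian variable. Since $\psi$ has zero mass and $|\chi(0)-\chi(x)|\le C'|x|^2$, its variance is at most

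$$
C'\int_0^t\!\!\iint|\Phi_{s,t}^{-1}(x)-\Phi_{s,t}^{-1}(y)|^2\,|\psi|(dx)\,|\psi|(dy)\,ds,
$$

where $\Phi_{s,t}$ is the flow from time $s$ to time $t$. The Burkholder–Davis–Gundy inequality gives $\|Y_s(x)\|_q\le C'(|x|+s^{1/(2-\xi)})$, uniformly in $\eta$. Therefore

$$
\|\delta T^{(2)}\|_p\le C'\,t^{1/2}L=C'L^{(4-\xi)/2}.
$$

Choose

$$
L=R^{1-\nu},\qquad \nu=\frac{2-\xi}{2(4-\xi)} .
$$

Then $L^{(4-\xi)/2}=R^{1+(2-\xi)/4}$, so (33) gives $\|\delta T^{(2)}\|_p=O(R^{(2-\xi)/4})\,\bar S_p^{1/p}$.

For $F(y)=|y|^p$ or $\mathrm{sgn}(y)|y|^p$ we have $|F(y)-F(y-e)|\le p|e|(|y|+|e|)^{p-1}$. Let $S_F^{(1)}$ denote the moment of $T^{(1)}$. Hölder's inequality gives

$$
\int|S_F-S_F^{(1)}|\,dh=O(R^{(2-\xi)/4})\,\bar S_p . \tag{34}
$$

In particular $\bar S_p^{(1)}/\bar S_p\to1$. Now $\rho$ is of order $R^\nu$, so by (33) we may apply (26) to $T^{(1)}$ with $K=(K_0+1)/\nu$. Combining this with (11) and (34),

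$$
\sup|\Pi_jS_F|=O\big(R^{\nu c_Kj}+R^{(2-\xi)/4}\big)\,\bar S_p ,
$$

which proves (32).

## VI. Concluding remarks

In [1] the rotation group serves to separate the sectors. In the Kraichnan model it also damps them, because a Brownian motion on the group is an exact factor of the Lagrangian dynamics. As a result the exponents grow at least linearly in $j$ at every integer order. For $\xi>1$ the gap above the isotropic exponent is uniform in the real order, and (26) extends isotropy to all local observables whose mean is at least a fixed power of the scale.

We have not proved that each $\zeta_p^{(j)}$ lies below the exponent of the next sector, and our constants are not sharp. For $\xi\le1$ we obtain only Result 2, because the covering argument of Appendix A fails there. The factorization uses a prescribed velocity that is white in time, so the proposal of [1] for the Navier–Stokes velocity itself remains open.

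## Appendix A: The doubling time of a ball

Let $1<\xi<2$ and define

$$
\mathcal P(\ell,\delta)=P\Big(\sup_{s\le\delta}\ \sup_{|x|\le\ell}|Y_s(x)|\ge2\ell\Big).
$$

We show that, uniformly in $\eta>0$,

$$
\mathcal P(\ell,\delta)\le C\exp(-c\,\ell^{2-\xi}/\delta). \tag{A1}
$$

Choose an integer $m$ with $4^{\xi-2}m^{\xi-1}\ge2$. This is the only step that requires $\xi>1$. Put $\ell'=\ell/(4m)$ and $\delta'=\delta/m$. Then

$$
\ell'^{\,2-\xi}/\delta'\ \ge\ 2\,\ell^{2-\xi}/\delta . \tag{A2}
$$

For $i=0,\dots,m-1$, cover the ball of radius $\ell(1+i/m)$ by at most $M=(1+16m)^d$ balls of radius $\ell'$, with centers in that ball. Run the flow over $[i\delta',(i+1)\delta']$, and call this step *good* if both of the following hold throughout:

- each center moves by less than $\ell/(2m)$;
- the image of each small ball stays at distance less than $2\ell'$ from the image of its center.

During a good step, the image of the ball of radius $\ell(1+i/m)$ stays strictly inside the radius

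$$
\ell(1+i/m)+\ell/(2m)+2\ell'=\ell\,(1+(i+1)/m).
$$

If all $m$ steps are good, the original ball never reaches radius $2\ell$. The flow seen from each center has the law of $Y$, so (14) and a union bound give

$$
\mathcal P(\ell,\delta)\le mM\Big[\mathcal P(\ell',\delta')+2d\,e^{-c\Lambda}\Big],\qquad \Lambda=\ell^{2-\xi}/\delta .
$$

Iterating $k$ times and using (A2),

$$
\mathcal P(\ell,\delta)\le2d\sum_{i<k}(mM)^{i+1}e^{-c2^i\Lambda}+(mM)^k\,\mathcal P\big(\ell(4m)^{-k},\delta m^{-k}\big). \tag{A3}
$$

At fixed $\eta>0$ the last term vanishes as $k\to\infty$. To see this, use the moment bounds for the first two derivatives of a smooth flow [16], the Burkholder–Davis–Gundy inequality and Sobolev embedding. For every $q>d$ and $\varepsilon\le1$ they give

$$
P\Big(\sup_{s\le\varepsilon}\ \sup_{|x|\le1}|\nabla Y_s(x)-I|\ge1\Big)\le C_{\eta,q}\,\varepsilon^{q/2}.
$$

Since $Y_s(0)=0$, the left side bounds $\mathcal P(\ell,\varepsilon)$ for every $\ell\le1$. It suffices to choose $q$ with $m^{q/2}>mM$.

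The remaining series in (A3) does not depend on $\eta$, and it is at most $Ce^{-c\Lambda}$ for $\Lambda\ge1$. For $\Lambda<1$, (A1) holds after increasing $C$.

## Appendix B: A lower bound on the probability of a cliff

We prove (30). Replace $T_0$ by $T_0\circ h$, with $h$ an independent uniform rotation. By (13) this performs the angular average, so we may assume that $T_0$ is isotropic.

Follow two particles $z_s,z_s'$ of the flow $\Phi$, started at $0$ and $\mathbf R$. They carry probability measures $\mu_s,\mu_s'$, the images of the two smoothing kernels. Call the pair *$\ell$-resolved* if $\ell\le|z'-z|\le4\ell$ and each measure is supported within $\ell/20$ of its particle.

**One doubling.** We show that there are $u,K_0>0$, depending only on $d$ and $\xi$, with the following property. For $\eta\le\ell\le1$, an $\ell$-resolved pair is $2\ell$-resolved after the time $\delta=u\ell^{2-\xi}$ with conditional probability at least $2^{-K_0}$.

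Count time from the start of the step, and let $e$ be the direction of $z_0'-z_0$. Take a smooth divergence-free field $v$ that equals $e$ in $|x|\le1/4$ and vanishes for $|x|\ge1/2$; it can be obtained by rotating one fixed field. Define the adapted drift

$$
f_s(x)=\kappa\,v\big((x-z_s')/\ell\big),\qquad \kappa=\frac{4\ell-|z_0'-z_0|}{\delta}\in[0,3\ell/\delta].
$$

By (16), $\int_0^\delta\|f_s\|_H^2ds\le C/u$. Girsanov's theorem provides a measure $\tilde P$ under which $\tilde W=W-\int f_s\,ds$ is Brownian with covariance $\Gamma$, and

$$
\big\langle(d\tilde P/dP)^2\big\rangle\le e^{C/u}.
$$

Work under $\tilde P$. Stop when either transported ball of initial radius $\ell/20$ reaches distance $\ell/10$ from its particle, or when the martingale part of $z'-z$ reaches length $\ell/10$.

Until then, by continuity, $z_s'-z_s$ stays within $\ell/10$ of $z_0'-z_0+\kappa se$, so its length lies in $[0.9\ell,4.1\ell]$. The drift therefore vanishes on the first ball and is constant on the second. Seen from its own particle, each ball follows the driftless flow generated by $\tilde W$.

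By (A1) and the exponential martingale inequality, the $\tilde P$-probability of stopping by time $\delta$ is at most $Ce^{-c/u}$. Fix $u$ so that this is at most $1/2$. On the complementary event $\mathcal G$ the pair ends $2\ell$-resolved. The Cauchy–Schwarz inequality gives

$$
P(\mathcal G)\ge\tilde P(\mathcal G)^2e^{-C/u}\ge\tfrac14e^{-C/u}\equiv2^{-K_0}.
$$

**Iteration.** Fix a small $\ell_*\le1/2$, to be chosen in terms of $T_0$. For $R\le\ell_*$ choose $k$ with $\ell_0=2^{-k}\ell_*\in[R/2,R]$. If $\eta\le R/2$ and the smoothing radius is at most $R/40$, the pair starts $\ell_0$-resolved. After $k$ doublings it is $\ell_*$-resolved with probability at least

$$
2^{-kK_0}=(\ell_0/\ell_*)^{K_0}\ge R^{K_0}.
$$

This takes a deterministic time $t_*\le C\ell_*^{2-\xi}\le1/2$.

**The remaining time.** Condition on the flow up to $t_*$, on this event. By homogeneity we may put $z_{t_*}=0$. The smoothed increment is represented by

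$$
X=\int T_0(\Phi_{t_*,1}(y))\,(\mu'_{t_*}-\mu_{t_*})(dy).
$$

A single particle performs Brownian motion. Hence $\langle X\,|\,T_0\rangle=\int U\,d(\mu'_{t_*}-\mu_{t_*})$, where $U$ is $T_0$ convolved with a Gaussian. The variance of that Gaussian stays in a fixed compact subset of $(0,\infty)$.

The quantity $\|\nabla U(0)\|_2$ is positive. Otherwise homogeneity would make $U$ constant, and then $T_0$ would be constant, because Gaussian convolution is injective on tempered distributions. This quantity is continuous in the variance, so it is bounded below. By (9), $\|\nabla^2U(y)\|_2$ is bounded above uniformly in $y$.

The centers of mass of the two measures are at least $0.9\ell_*$ apart, and their supports lie in $|y|\le5\ell_*$. Taylor's formula and isotropy give

$$
\|X\|_2\ \ge\ \|\langle X\,|\,T_0\rangle\|_2\ \ge\ c'\ell_*-C'\ell_*^2 .
$$

Choose $\ell_*$ so that the right side is positive, and call it $2\theta_0$. By (9), $\|X\|_4\le C'$. The Paley–Zygmund inequality then gives $P(|X|\ge\theta_0)\ge c'>0$.

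Multiplying by $R^{K_0}$ proves (30) with cutoff and smoothing. The set $\{|y|\ge\theta_0\}$ is closed, so the bound survives convergence in law.

## Appendix C: Removal of the cutoff

We recall why the limit described in Sect. II is the usual zero-diffusivity model.

At $\eta=0$ the $N$-particle generator $\frac12\sum_{i,l}\Gamma(x_i-x_l):\nabla_i\nabla_l$ has bounded continuous coefficients. It is nondegenerate at distinct points, because $E(k)>0$ and a nonzero sum of point forces cannot be curl-free.

The distance between two particles has generator $R^{1-d}\partial_R(R^{d-1}\mathcal D(R)\,\partial_R)$, with $0<\mathcal D(R)\le CR^\xi$. Since $\int_0R^{1-d}\mathcal D(R)^{-1}dR=\infty$, distinct particles never meet. The martingale problem from distinct points therefore has a unique solution. The particle motions converge to it in law, whether one removes the cutoff $\eta$ or a molecular diffusivity [18].

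Suppose first that $T_0$ is deterministic, bounded and continuous, and that the $\psi_i$ have densities. The joint moments of the bounded variables $\int T\,d\psi_i$ are integrals of particle expectations over the starting points. They converge to the same limits in both regularizations, and hence so do the laws.

For general $T_0$, condition on it and approximate it in $L^1(e^{-|y|}dy)$. The resulting error is small uniformly in the regularization, because each particle is Brownian. The uniform moment bounds extend the convergence to every continuous $F$ of polynomial growth.

The common limit is the solution of Le Jan and Raimond [8,9], a measurable field with homogeneous increments and finite moments. By homogeneity, $\langle|T(x+y)-T(x)|^q\rangle$ equals its average over $x$ in a ball. This average tends to zero with $y$, by continuity of translations in $L^q$. So the smoothing can be removed in $L^q$, and $S_F(h)$ is continuous in $h$.
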